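\documentclass[oneside,english]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\act}[2]{{#1} \curvearrowright {#2}}
\newcommand{\Ord}{\mathit{Ord}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\fr}{frac}

\title{Predictability, topological entropy and the Cantor function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short counting proof of the theorem of Alpeev, Meyerovitch and Ryu that topological predictability forces zero topological entropy for actions of countable amenable groups. The proof covers their general version, which is relative to a factor and to an invariant random partial order. It works directly with separated sets and uses no invariant measure on the phase space. The main tool is a random translate of the Cantor function.
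\end{abstract}

\maketitle

This note gives an elementary proof of the following result.

\begin{thm}[Alpeev, Meyerovitch and Ryu \cite{AMR}]\label{thm:semigroup}
Let $\act{\Gamma}{X}$ be an action of a countable amenable group by homeomorphisms of a compact metric space, and let $S\subset\Gamma\setminus\{1_\Gamma\}$ be a semigroup. Suppose that each $f\in C(X)$ lies in the closed algebra generated by the constants and the functions $f\circ s$, $s\in S$. Then $h_\Gamma(X)=0$.
\end{thm}

Here $h_\Gamma$ is topological entropy. The case of $\ZZ$ is due to Kami\'nski, Siemaszko and Szyma\'nski \cite{KSS03,KSS05}. Hochman \cite{Hochman} treated $\ZZ^d$ and posed the problem for amenable groups, and Huang, Jin and Ye \cite{HJY} solved it for torsion-free locally nilpotent groups. In \cite{AMR} the theorem is derived from a more general one, which is the statement we will prove.

Let $\nu$ be an \emph{invariant random order}, that is, a $\Gamma$-invariant Borel probability measure on the space $\Ord(\Gamma)$ of strict partial orders on $\Gamma$ (see Section \ref{sec:prelim}). Let $\pi:X\to Y$ be a continuous equivariant map. The action $\act{\Gamma}{X}$ is \emph{$\nu$-topologically predictable relative to $\pi$} if each $f\in C(X)$ lies, for $\nu$-almost every order $\prec$, in the closed algebra generated by
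\[
\{f\circ s:~ s\prec 1_\Gamma\}\cup\{\psi\circ\pi:~\psi\in C(Y)\}.
\]

\begin{thm}[Alpeev, Meyerovitch and Ryu \cite{AMR}]\label{thm:main}
Let $\act{\Gamma}{X}$ and $\act{\Gamma}{Y}$ be actions of a countable amenable group by homeomorphisms of compact metric spaces, and let $\pi:X\to Y$ be continuous and equivariant. Suppose that $\act{\Gamma}{X}$ is $\nu$-topologically predictable relative to $\pi$ for some invariant random order $\nu$. Then $h_\Gamma(X)\le h_\Gamma(Y)$. If $\pi$ is a factor map (that is, onto), then $h_\Gamma(X)=h_\Gamma(Y)$.
\end{thm}

To obtain Theorem \ref{thm:semigroup}, let $Y$ be a point and declare $a\prec b$ when $ab^{-1}\in S$. This is a $\Gamma$-fixed strict partial order with $\{s: s\prec 1_\Gamma\}=S$, and we take $\nu$ to be the point mass at it.

The proof in \cite{AMR} extends $\nu$ to an invariant random total order by a fixed point argument, and establishes a Kieffer--Pinsker formula for such orders. It then applies Hochman's theorem on the density of continuous partitions, the Abramov--Rokhlin formula and the variational principle. The proof below uses none of these five ingredients. It needs only the definition of topological entropy, compactness, Fubini's theorem and Jensen's inequality.

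We keep Hochman's key idea \cite{Hochman}, which is to apply predictability to continuous functions that are almost everywhere countably valued and have finite entropy. He builds them for a given measure on $X$, by a variant of the proof of Urysohn's lemma. We instead use $\varphi(u+\theta)$, where $u\in C(X)$, $\varphi$ is an explicit Cantor staircase and $\theta$ is uniform in $[0,1]$. At \emph{every} point of $X$ the fractional part of this function has one and the same distribution, of small entropy, so no measure on $X$ is needed. Along an orbit, predictability recovers most of the integer parts from the fractional parts, and this bounds the size of separated sets.

Several other devices have precedents. Adding a random shift before quantizing is the \emph{dither} of information theory; see \cite{Ziv}. Recovering an orbit in the order given by $\prec$ is a combinatorial counterpart of the chain rule argument in \cite{Kieffer,AMR}. The final weighted count is the usual proof of the source coding bound from Kraft's inequality \cite[Chapter 5]{CT}. Cantor staircase functions, with entropy estimates, also appear in the work of Downarowicz, Gutman and Liu on flows \cite{DGL}.

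\section{Preliminaries}\label{sec:prelim}

Fix a F\o lner sequence $(F_i)$ in $\Gamma$, so that $|sF_i\setminus F_i|/|F_i|\to0$ for each $s\in\Gamma$. We write $d$ for the metrics of both $X$ and $Y$. For a finite nonempty $F\subset\Gamma$ put $d_F(x,x')=\max_{g\in F}d(gx,gx')$. A set is \emph{$(F,r)$-separated} if $d_F(x,x')>r$ for any two distinct points $x,x'$ in it. Let $\sep(X,F,r)$ be the largest size of such a subset of $X$. The topological entropy is
\[
h_\Gamma(X)=\sup_{r>0}\,\limsup_{i\to\infty}\frac{\log\sep(X,F_i,r)}{|F_i|};
\]
see \cite[Chapter 9]{KL}. If $\pi$ is onto, then by uniform continuity an $(F,r)$-separated subset of $Y$ lifts to an $(F,r')$-separated subset of $X$, with $r'>0$ depending only on $r$. Thus $h_\Gamma(Y)\le h_\Gamma(X)$ in that case, and only the first assertion of Theorem \ref{thm:main} requires proof.

The set $\Ord(\Gamma)$ of irreflexive transitive relations on $\Gamma$ is a compact subset of $\{0,1\}^{\Gamma\times\Gamma}$. The group acts on it by the rule
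\[
a\,(g\cdot{\prec})\,b\iff ag\prec bg .
\]

For $v\in\RR^k$ we write $\|v\|$ for the maximum norm, and $\lfloor v\rfloor$ and $\fr(v)=v-\lfloor v\rfloor$ for the coordinatewise integer and fractional parts. The entropy of a probability vector $p$ on a countable set is $H(p)=-\sum_v p(v)\log p(v)$.

\section{A staircase of small entropy}\label{sec:staircase}

\begin{lem}\label{lem:staircase}
For every $\varepsilon>0$ there are a continuous $\varphi:\RR\to\RR$ and a probability vector $p$ on a countable subset of $[0,1)$ such that:
\begin{enumerate}
\item[(i)] $|\varphi(t)-t|\le1$ for all $t\in\RR$;
\item[(ii)] if $\theta$ is uniform in $[0,1]$, then $\fr(\varphi(t+\theta))$ has law $p$ for every $t\in\RR$;
\item[(iii)] $H(p)<\varepsilon$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c:[0,1]\to[0,1]$ be the Cantor function. It is continuous, with $c(0)=0$ and $c(1)=1$. For each $j\ge1$ the middle-thirds Cantor set has $2^{j-1}$ gaps of length $3^{-j}$. These gaps have total length $1$, and $c$ is constant on each, with distinct values in $(0,1)$. For $0<a<1$ define
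\[
\varphi(m+t)=m+c\bigl(\min\{t/a,1\}\bigr)\qquad(m\in\ZZ,~0\le t\le1).
\]
This function is continuous and maps each interval $[m,m+1]$ into itself, which gives (i). Since $\fr\circ\,\varphi$ has period $1$, the law $p$ of $\fr(\varphi(t+\theta))$ does not depend on $t$. Taking $t=0$, we see that $p$ consists of one atom of mass $1-a$ and, for each $j\ge1$, of $2^{j-1}$ atoms of mass $a3^{-j}$. This gives (ii). Finally,
\begin{align*}
H(p)&=-(1-a)\log(1-a)+\sum_{j\ge1}2^{j-1}a3^{-j}\log(3^j/a)\\
&=-(1-a)\log(1-a)-a\log a+3a\log3,
\end{align*}
which is less than $\varepsilon$ when $a$ is small.
\end{proof}

\section{Prediction from a finite part of the past}\label{sec:finite}

From now on we assume the hypotheses of Theorem \ref{thm:main}. We work on the probability space
\[
\Omega=[0,1]\times\Ord(\Gamma),\qquad \PP=\text{Lebesgue}\times\nu,
\]
and denote expectation by $\expect$. The next lemma is the only place where predictability is used.

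\begin{lem}\label{lem:finite}
Let $(\theta,x)\mapsto f_\theta(x)$ be a continuous map $[0,1]\times X\to\RR^k$, and let $\eta>0$. There are a finite set $D\subset\Gamma$, a number $\delta>0$ and a closed set $Z\subset\Omega$ with $\PP(Z)<\eta$ that have the following property. If $(\theta,\prec)\in\Omega\setminus Z$ and $x,x'\in X$ satisfy
\begin{equation}\label{eq:agree}
d(\pi x,\pi x')\le\delta,\qquad f_\theta(sx)=f_\theta(sx')\ \text{ for all $s\in D$ with $s\prec1_\Gamma$},
\end{equation}
then $\|f_\theta(x)-f_\theta(x')\|<1$.
\end{lem}

\begin{proof}
Take finite sets $D_n$ increasing to $\Gamma$. Let $K_n\subset\Omega\times X\times X$ consist of the quadruples $(\theta,\prec,x,x')$ that satisfy \eqref{eq:agree} with $D=D_n$ and $\delta=1/n$, but have $\|f_\theta(x)-f_\theta(x')\|\ge1$. Let $Z_n$ be the projection of $K_n$ to $\Omega$. The sets $K_n$ are compact and decreasing, hence so are the $Z_n$. It suffices to show that $\PP(\bigcap_n Z_n)=0$, for then we may take $D=D_n$, $\delta=1/n$ and $Z=Z_n$ with $n$ large.

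Let $(\theta,\prec)\in\bigcap_nZ_n$. By compactness there is a pair $x,x'$ with $(\theta,\prec,x,x')\in K_n$ for all $n$. Thus $\pi x=\pi x'$ and $f_\theta(sx)=f_\theta(sx')$ for all $s\prec1_\Gamma$, while $f_\theta(x)\ne f_\theta(x')$. The continuous functions that take equal values at $x$ and $x'$ form a closed algebra. So some coordinate $f$ of $f_\theta$ is not in the closed algebra generated by the functions $f\circ s$, $s\prec 1_\Gamma$, and $\psi\circ\pi$, $\psi\in C(Y)$. For each fixed $\theta$, predictability says that this happens only for a $\nu$-null set of orders. Fubini's theorem completes the proof.
\end{proof}

\section{From predictability to entropy via counting}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $r,\varepsilon>0$. Cover $X$ by balls of radius $r/3$ with centers $z_1,\dots,z_k$, and put $u_j(x)=6\,d(x,z_j)/r$. If $d(x,x')>r$ and $x$ lies in the $j$th ball, then $u_j(x')-u_j(x)>2$. Take $\varphi$ and $p$ from Lemma \ref{lem:staircase} with $H(p)<\varepsilon/k$, and define
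\[
f_\theta(x)=\bigl(\varphi(u_1(x)+\theta),\dots,\varphi(u_k(x)+\theta)\bigr).
\]
By Lemma \ref{lem:staircase}(i), for every $\theta\in[0,1]$,
\begin{equation}\label{eq:separates}
d(x,x')>r\quad\Longrightarrow\quad f_\theta(x)\ne f_\theta(x').
\end{equation}
Choose $M\ge2$ such that $\lfloor f_\theta(x)\rfloor$ takes at most $M$ values on $[0,1]\times X$. Apply Lemma \ref{lem:finite} with $\eta=\varepsilon/\log M$ to obtain $D$, $\delta$ and $Z$.

Let $F=F_i$, where $i$ is any index so large that $\sum_{s\in D}|sF\setminus F|\le\eta|F|$. For $(\theta,\prec)\in\Omega$ define the set of \emph{bad sites}
\[
B=B(\theta,\prec)=\{g\in F:~ Dg\not\subset F\ \text{ or }\ (\theta,g\cdot{\prec})\in Z\}.
\]
At most $\eta|F|$ elements $g\in F$ have $Dg\not\subset F$. By the invariance of $\nu$, the second alternative has probability $\PP(Z)<\eta$ for each $g$. Hence
\begin{equation}\label{eq:bad}
\expect|B|\le2\eta|F|.
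\end{equation}

Now let $E\subset X$ be an $(F,r)$-separated set such that $\pi(E)$ has $d_F$-diameter at most $\delta$. We will show that
\begin{equation}\label{eq:goal}
|E|\le e^{3\varepsilon|F|}.
\end{equation}

\begin{claim}
For each $(\theta,\prec)\in\Omega$, a point $x\in E$ is determined by the two arrays
\[
\bigl(\fr(f_\theta(gx))\bigr)_{g\in F}\qquad\text{and}\qquad\bigl(\lfloor f_\theta(gx)\rfloor\bigr)_{g\in B}.
\]
\end{claim}

Suppose that two distinct points $x,x'\in E$ have the same arrays. By \eqref{eq:separates}, the finite set $\{g\in F: f_\theta(gx)\ne f_\theta(gx')\}$ is nonempty. Let $g$ be a $\prec$-minimal element of it. The vectors $f_\theta(gx)$ and $f_\theta(gx')$ are different but have the same fractional part, so
\[
g\notin B\qquad\text{and}\qquad\|f_\theta(gx)-f_\theta(gx')\|\ge1 .
\]
If $s\in D$ and $s\,(g\cdot{\prec})\,1_\Gamma$, then $sg\in F$ and $sg\prec g$, so $f_\theta(sgx)=f_\theta(sgx')$ by minimality. Also $d(\pi gx,\pi gx')\le\delta$ and $(\theta,g\cdot{\prec})\notin Z$. Lemma \ref{lem:finite}, applied to $(\theta,g\cdot{\prec})$ and the points $gx,gx'$, now gives $\|f_\theta(gx)-f_\theta(gx')\|<1$. This contradiction proves the claim.

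\smallskip
Extend $p$ by zero to $[0,1)$, and give each $x\in E$ the weight
\[
w_\theta(x)=\prod_{g\in F}\prod_{j=1}^k p\bigl(\fr(\varphi(u_j(gx)+\theta))\bigr).
\]
This is the mass of the first array of $x$ under the product probability measure $p^{\otimes k|F|}$. By the claim, at most $M^{|B|}$ points of $E$ have a given first array. Therefore, everywhere on $\Omega$,
\[
\sum_{x\in E}w_\theta(x)\,M^{-|B|}\le1 .
\]
By Lemma \ref{lem:staircase}(ii), the logarithm of each factor of $w_\theta(x)$ has expectation $-H(p)$. Together with \eqref{eq:bad}, this gives for every $x\in E$
\[
\expect\log\bigl(w_\theta(x)M^{-|B|}\bigr)=-k|F|H(p)-\expect|B|\log M\ge-3\varepsilon|F|.
\]
By Jensen's inequality,
\[
1\ge\sum_{x\in E}\expect\bigl(w_\theta(x)M^{-|B|}\bigr)\ge|E|\,e^{-3\varepsilon|F|},
\]
which is \eqref{eq:goal}.

Finally, the closed $d_F$-balls of radius $\delta/2$ around the points of a maximal $(F,\delta/2)$-separated subset of $Y$ cover $Y$. Splitting an arbitrary $(F,r)$-separated subset of $X$ according to this cover and applying \eqref{eq:goal} to each piece, we get
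\[
\sep(X,F_i,r)\le e^{3\varepsilon|F_i|}\sep(Y,F_i,\delta/2)
\]
for all large $i$. As $\delta$ does not depend on $i$,
\[
\limsup_{i\to\infty}\frac{\log\sep(X,F_i,r)}{|F_i|}\le h_\Gamma(Y)+3\varepsilon .
\]
Since $r$ and $\varepsilon$ were arbitrary, $h_\Gamma(X)\le h_\Gamma(Y)$.
\end{proof}

\begin{remark}
The bound \eqref{eq:goal} applies in particular when $E$ lies in a single fiber of $\pi$. So for every $r>0$,
\[
\lim_{i\to\infty}\frac1{|F_i|}\sup_{y\in\pi(X)}\log\sep(\pi^{-1}(y),F_i,r)=0 .
\]
Unlike the equality of entropies, this remains informative when $h_\Gamma(Y)=\infty$.
\end{remark}

\end{document}
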